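# Encounter-based reaction-subdiffusion: continuum limits of the contact time and first passage times for arbitrary thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuum limits of the time that a continuous-time random walk (CTRW) spends in contact with the reflecting boundary of a bounded domain, and the resulting adsorption statistics. Bressloff (2023) argued that this time, divided by the lattice spacing, converges to the boundary local time of fractional diffusion. We prove that with this normalization it converges to zero, whatever the waiting times. For general waiting times and normalizations, we give a necessary and sufficient condition for a limit to exist, and show that the limit is an independent subordinator evaluated at the local time. Every subordinator can occur, but a fixed waiting time law of tail index $\alpha$ produces only the $\alpha$-stable one. The boundary condition then contains a derivative of order $\alpha$ with respect to contact time. We also expand the first passage time (FPT) density for adsorption to all orders at long times, in any bounded $C^1$ domain, with an error bound that is independent of the threshold distribution. For a threshold of tail index $\mu<1$, the survival exponent of the CTRW is $\min(\alpha,\mu)$ rather than $\alpha\mu$, with explicit amplitudes and a logarithmic correction at $\mu=\alpha$.

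## 1. Introduction

In an encounter-based model, a particle is adsorbed when its accumulated contact with a surface exceeds an independent random threshold $\widehat\ell$ [1, 2]. For normal diffusion, contact is measured by the boundary local time. It makes no difference whether one thinks of this as the number of visits to a thin layer or as the time spent there, since the law of large numbers makes the two proportional.

Bressloff [3] extended the approach to subdiffusion of exponent $\alpha\in(0,1)$. He took the time spent by a heavy-tailed CTRW at a boundary site, multiplied it by a constant over the lattice spacing, and formally obtained a fractional diffusion equation with a Robin boundary condition. The Robin coefficient is the Laplace variable $z$ conjugate to contact time. For intervals and spheres he then derived the long-time FPT density. A gamma threshold gave a series in powers $t^{-1-n\alpha}$, extending the Robin result of Grebenkov [4]. Two heavy-tailed thresholds of index $\mu$ gave the decay $t^{-1-\alpha\mu}$.

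Other work indicates that visits and residence time must be distinguished when the mean waiting time is infinite. Kay and Giuggioli [5] made this point explicitly, and associated the Robin condition with the number of visits. Earlier, Lomholt, Zaid and Metzler [6] (see also [7]) considered a constant reaction rate $\kappa$ at the end site of a one-dimensional CTRW. Their formal continuum limit has a reactivity proportional to $\kappa^\alpha$, with $\kappa$ scaling as the lattice spacing to the power $-1/\alpha$. This is the exponential-threshold case of equation (2.10) below. It is also known that occupation fractions of CTRWs follow Lamperti's law [8, 9]. Subordinators evaluated at a local time appear in a different role, as delays, in sticky boundary problems [10].

Here we classify all limits of the contact time for a given bulk limit, and solve the long-time problem for all thresholds, without any symmetry of the domain. To our knowledge, the classification (Theorem 1), the obstruction to the scaling used in [3] (Theorem 2(a)), the threshold-uniform expansion (Theorem 3) and the resulting decay laws (3.13) are new.

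Section 2 derives an exact lattice equation and classifies its limits. Section 3 treats the FPT density. Both sections rest on one geometric lemma each, and we prove these two lemmas in arbitrary dimension in section 4.

## 2. Encounter-based reaction-subdiffusion model in a bounded domain

### 2.1 Normal diffusion

Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, with $C^1$ boundary, surface measure $\sigma$ and outward normal $\mathbf n$. The reactive surface is described by a nonzero measure $\nu=w\,d\sigma$, where $w\ge0$ is bounded. Write

$$|\nu|=\nu(\partial\Omega),\qquad c=|\Omega|/|\nu| .$$

The basic example is the interval $(0,a)$ with $\nu=\delta_0$, for which $c=a$.

Let $B(\tau)$ be reflected Brownian motion with generator $\nabla^2$, started at $x_0\in\Omega$. Let $L(\tau)$ be its local time with Revuz measure $\nu$. Formally, $L(\tau)=\int_0^\tau\!\int\delta(B(\tau')-y)\,\nu(dy)\,d\tau'$. The process $L$ is continuous and tends to infinity. Its inverse is

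$$\Theta_r=\inf\{\tau:L(\tau)>r\}.$$

We use the standard Feynman–Kac formula [11, 12]. For $\lambda>0$, $q\ge0$, $b\in\mathbb R$ and $f\in C(\overline\Omega)$, the function

$$v(x)=\mathbb E_x\int_0^\infty e^{-\lambda\tau-qL(\tau)}\big[f(B(\tau))\,d\tau+b\,dL(\tau)\big]\tag{2.1}$$

is continuous in $\Omega$ and is the unique solution in $H^1(\Omega)$ of

$$\int_\Omega(\nabla v\cdot\nabla\varphi+\lambda v\varphi)\,dx+q\int v\varphi\,d\nu=\int_\Omega f\varphi\,dx+b\int\varphi\,d\nu\quad\text{for all }\varphi\in H^1(\Omega).\tag{2.2}$$

### 2.2 Propagator equation for a CTRW

Let $\epsilon\to0$ along a sequence, and put $\Omega_\epsilon=\Omega\cap\epsilon\mathbb Z^d$. The walker $X_\epsilon(t)$ starts at $x_\epsilon\to x_0$. After each waiting time it picks one of the $2d$ neighboring sites uniformly, and moves there if that site belongs to $\Omega_\epsilon$. Otherwise it stays where it is. In one dimension this is the reflection rule of [3, 6].

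The waiting times are independent and identically distributed, independent of the steps, and not identically zero. Their Laplace transform $\widetilde u_\epsilon$ may depend on $\epsilon$ in any way.

The contact sites form a set $\mathcal C_\epsilon\subset\Omega_\epsilon$ within distance $O(\epsilon)$ of $\partial\Omega$. We assume that

$$\nu_\epsilon:=\epsilon^{d-1}\sum_{x\in\mathcal C_\epsilon}\delta_x\ \to\ \nu\quad\text{weakly}.\tag{2.3}$$

In the interval, $\mathcal C_\epsilon$ is the leftmost site. Given a normalization $h_\epsilon>0$, the contact time is

$$\chi_\epsilon(t)=h_\epsilon\int_0^t\mathbf 1\{X_\epsilon(t')\in\mathcal C_\epsilon\}\,dt'.$$

The choice made in [3] is $h_\epsilon=D/\epsilon$.

The limits will be governed by the two functions

$$\Phi_\epsilon(s)=\frac{2d}{\epsilon^2}\big(1-\widetilde u_\epsilon(s)\big),\qquad \phi_\epsilon(z)=\epsilon\,\Phi_\epsilon(h_\epsilon z).\tag{2.4}$$

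Both are Bernstein functions vanishing at zero, that is, Laplace exponents of subordinators. In particular, $\Phi_\epsilon$ is increasing, concave and subadditive, and $\Phi_\epsilon(s)/s$ is nonincreasing.

Let $\mathbf e_s$ denote an independent exponential time of rate $s$. For $f\in C(\overline\Omega)$ and $z\ge0$, set

$$V_\epsilon(x)=\mathbb E_x\big[f(X_\epsilon(\mathbf e_s))\,e^{-z\chi_\epsilon(\mathbf e_s)}\big].$$

Up to a factor $s$, this is the double Laplace transform of the propagator, tested against $f$.

Put $\varsigma=s+zh_\epsilon\mathbf 1_{\mathcal C_\epsilon}(x)$, and let $\Delta_\epsilon V(x)=\epsilon^{-2}\sum_y[V(y)-V(x)]$, summed over the neighbors $y$ of $x$ in $\Omega_\epsilon$. As in the usual Feynman–Kac argument for CTRWs [13], conditioning on the first waiting time gives

$$V_\epsilon=\frac s\varsigma\big(1-\widetilde u_\epsilon(\varsigma)\big)f+\widetilde u_\epsilon(\varsigma)\Big(V_\epsilon+\frac{\epsilon^2}{2d}\Delta_\epsilon V_\epsilon\Big).$$

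Rearranging yields the exact equation

$$\Delta_\epsilon V_\epsilon=\begin{cases}\lambda_\epsilon(V_\epsilon-f)&\text{off }\mathcal C_\epsilon,\\[2pt] \epsilon^{-1}(q_\epsilon V_\epsilon-b_\epsilon f)&\text{on }\mathcal C_\epsilon,\end{cases}\tag{2.5}$$

where

$$\lambda_\epsilon=\frac{\Phi_\epsilon(s)}{\widetilde u_\epsilon(s)},\qquad q_\epsilon=\frac{\epsilon\,\Phi_\epsilon(s+zh_\epsilon)}{\widetilde u_\epsilon(s+zh_\epsilon)},\qquad b_\epsilon=\frac{s\,q_\epsilon}{s+zh_\epsilon}.$$

### 2.3 Continuum limit

We make the usual assumption that the bulk clock converges [14]:

$$\Phi_\epsilon(s)\to\Phi(s)\in(0,\infty)\ \text{ for all }s>0,\qquad\Phi(0+)=0.\tag{2.6}$$

Pointwise limits of Bernstein functions are Bernstein [15], so $\Phi$ is the Laplace exponent of a subordinator $S$. Fractional diffusion corresponds to $\Phi(s)=s^\alpha/K_\alpha$.

The following lemma is proved in section 4.1.

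**Lemma 1.** *Let $V_\epsilon$ be uniformly bounded solutions of (2.5), with $\lambda_\epsilon\to\lambda>0$, $q_\epsilon\to q\in[0,\infty)$ and $b_\epsilon\to0$. Then*

$$V_\epsilon(x_\epsilon)\to\mathbb E\big[f(B(\mathbf e_\lambda))\,e^{-qL(\mathbf e_\lambda)}\big].$$

We say that *the propagator converges* if, for every $s>0$, the pair $(X_\epsilon(\mathbf e_s),\chi_\epsilon(\mathbf e_s))$ converges in distribution on $\overline\Omega\times[0,\infty)$. This is weak convergence of the propagator after a Laplace transform in time.

**Theorem 1.** *Assume (2.3) and (2.6).*

*(a) The propagator converges if and only if $\phi_\epsilon$ converges pointwise to a finite function $\phi$ with $\phi(0+)=0$. The limit is the propagator of*

$$X(t)=B(S^{-1}(t)),\qquad\chi(t)=\eta\big(L(S^{-1}(t))\big).\tag{2.7}$$

*Here $S^{-1}(t)=\inf\{\tau:S(\tau)>t\}$, $\eta$ is a subordinator with Laplace exponent $\phi$, and $B,S,\eta$ are independent.*

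*(b) Every pair of Bernstein functions $(\Phi,\phi)$ vanishing at $0+$, with $\Phi\not\equiv0$, arises for some waiting times and normalization.*

*Proof.* Fix $s>0$ and put $\lambda=\Phi(s)$. Let $z_\epsilon\ge0$ be any sequence with $\phi_\epsilon(z_\epsilon)\to q<\infty$, and write $\varsigma_\epsilon=s+z_\epsilon h_\epsilon$. Monotonicity and subadditivity give

$$\phi_\epsilon(z_\epsilon)\le\epsilon\Phi_\epsilon(\varsigma_\epsilon)\le\phi_\epsilon(z_\epsilon)+\epsilon\Phi_\epsilon(s).$$

Hence $\epsilon\Phi_\epsilon(\varsigma_\epsilon)\to q$ and $\widetilde u_\epsilon(\varsigma_\epsilon)\to1$. It follows that $q_\epsilon\to q$, and clearly $\lambda_\epsilon\to\lambda$. Since $\Phi_\epsilon(\varsigma)/\varsigma$ is nonincreasing, $b_\epsilon\le\epsilon\Phi_\epsilon(s)/\widetilde u_\epsilon(\varsigma_\epsilon)\to0$. Lemma 1 now gives

$$\mathbb E\big[f(X_\epsilon(\mathbf e_s))e^{-z_\epsilon\chi_\epsilon(\mathbf e_s)}\big]\to\mathbb E\big[f(B(\mathbf e_\lambda))e^{-qL(\mathbf e_\lambda)}\big].\tag{2.8}$$

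Suppose first that $\phi_\epsilon\to\phi$ with $\phi(0+)=0$. Take $z_\epsilon=z$, so that $q=\phi(z)$. The variable $S^{-1}(\mathbf e_s)$ is exponential with rate $\Phi(s)$, so the right-hand side of (2.8) equals $\mathbb E[f(X(\mathbf e_s))e^{-z\chi(\mathbf e_s)}]$. The continuity theorem for Laplace transforms proves convergence.

Conversely, suppose that the propagator converges. The function $H(q)=\mathbb E e^{-qL(\mathbf e_\lambda)}$ is continuous and strictly decreasing, with $H(0)=1$.

If $\phi_\epsilon(z)\to\infty$ along a subsequence for one $z>0$, then by concavity and monotonicity this holds for all $z>0$. Along that subsequence, choose $z_\epsilon$ with $\phi_\epsilon(z_\epsilon)=1$, so that $z_\epsilon\to0$. By (2.8),

$$\limsup\mathbb Ee^{-z\chi_\epsilon(\mathbf e_s)}\le H(1)<1\quad\text{for every }z>0,$$

which contradicts tightness. Thus $\phi_\epsilon(z)$ is bounded.

By (2.8) again, every limit point $q$ of $\phi_\epsilon(z)$ satisfies $H(q)=\lim\mathbb Ee^{-z\chi_\epsilon(\mathbf e_s)}$. The limit point is therefore unique, and it tends to zero with $z$. This proves (a).

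For (b), choose $h_\epsilon$ so large that $\phi(1/h_\epsilon)\le\epsilon^2$, and set

$$\Lambda_\epsilon(s)=\frac{\Phi(s)}{1+\sqrt\epsilon\,\Phi(s)}+\frac1\epsilon\phi\Big(\frac s{h_\epsilon}\Big),\qquad\widetilde u_\epsilon=\Big(1+\frac{\epsilon^2}{2d}\Lambda_\epsilon\Big)^{-1}.$$

The function $\Lambda_\epsilon$ is Bernstein. Hence $\widetilde u_\epsilon$ is the Laplace transform of a subordinator at an independent exponential time, and is a valid waiting time law.

Concavity gives $\phi(s/h_\epsilon)\le\max(1,s)\epsilon^2$, so $\Lambda_\epsilon(s)\to\Phi(s)$. Also $\epsilon\Lambda_\epsilon(h_\epsilon z)=\phi(z)+O(\sqrt\epsilon)$. Since $\Phi_\epsilon=\widetilde u_\epsilon\Lambda_\epsilon$, both required limits follow. ∎

By (2.1), (2.2) and symmetry of the Green's function, the double Laplace transform of the limiting propagator solves

$$\nabla^2\widetilde G-\Phi(s)\widetilde G=-\frac{\Phi(s)}s\,\delta(x-x_0),\qquad-\mathbf n\cdot\nabla\widetilde G=w\,\phi(z)\,\widetilde G\ \text{ on }\partial\Omega.\tag{2.9}$$

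The equations of [3] are the case $\Phi=s^\alpha/K_\alpha$, $\phi(z)=z$, with $w=1$ on the reactive boundary.

### 2.4 Heavy-tailed waiting times

From now on, $\Phi(s)=s^\alpha/K_\alpha$ with $0<\alpha<1$.

**Theorem 2.** *(a) If $\epsilon h_\epsilon$ is bounded, then $\chi_\epsilon(t)\to0$ in probability for every $t$, whatever the waiting time laws.*

*(b) Suppose that the waiting times are distributed as $t_\epsilon W$, where $W$ is fixed and $\mathbb P[W>t]$ is regularly varying with index $-\alpha$. Then every limit has $\phi(z)=\kappa z^\alpha$ for some $\kappa\ge0$, and a suitable $h_\epsilon$ gives $\kappa=1$. If $\mathbb P[W>t]\sim Ct^{-\alpha}$, one may take $h_\epsilon=(K_\alpha/\epsilon)^{1/\alpha}$.*

*Proof.* (a) For every $s>0$, monotonicity and concavity give

$$\phi_\epsilon(z)\le\epsilon\max(1,h_\epsilon z/s)\,\Phi_\epsilon(s).$$

Hence $\limsup\phi_\epsilon(z)\le Czs^{\alpha-1}$. Letting $s\to\infty$ shows that $\phi\equiv0$. Theorem 1 gives $\chi_\epsilon(\mathbf e_1)\to0$ in probability, and $\chi_\epsilon(t)$ is monotone in $t$.

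(b) Let $\widetilde u$ be the Laplace transform of $W$. By Karamata's theorem [16], $1-\widetilde u$ is regularly varying at zero with index $\alpha$. We have

$$\phi_\epsilon(z)=2d\epsilon^{-1}[1-\widetilde u(t_\epsilon h_\epsilon z)].$$

If $\phi_\epsilon(1)$ is bounded, then $t_\epsilon h_\epsilon\to0$, and so $\phi_\epsilon(z)/\phi_\epsilon(1)\to z^\alpha$. For small $\epsilon$, continuity allows us to choose $h_\epsilon$ with $\phi_\epsilon(1)=1$.

For a pure power tail, $t_\epsilon$ is of order $\epsilon^{2/\alpha}$. The stated $h_\epsilon$ then satisfies $t_\epsilon h_\epsilon\to0$, and $\phi_\epsilon(z)\sim\epsilon(h_\epsilon z)^\alpha/K_\alpha=z^\alpha$. ∎

The standard heavy-tailed CTRW therefore leads to

$$\frac{\partial P}{\partial t}=K_\alpha\mathcal D_t^{1-\alpha}\nabla^2P\ \text{ in }\Omega,\qquad-\mathbf n\cdot\nabla P=w\,\mathcal D_\ell^{\alpha}P\ \text{ on }\partial\Omega,\tag{2.10}$$

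where $\mathcal D_t^{1-\alpha}$ and $\mathcal D_\ell^\alpha$ act in Laplace space as multiplication by $s^{1-\alpha}$ and $z^\alpha$.

Part (a) shows that the normalization $D/\epsilon$ produces an inert boundary. This also holds on the half-line. Indeed, if the same steps and waiting times drive both walks, then the walk in an interval is at the end site whenever the half-line walk is.

The derivation in [3] requires both $\Phi_\epsilon(s)/s\to s^{\alpha-1}/K_\alpha$ at fixed $s$ and $\Phi_\epsilon(\varsigma)/\varsigma\to1/D$ at $\varsigma$ of order $1/\epsilon$. These two requirements are incompatible, because $\Phi_\epsilon(s)/s$ is nonincreasing.

The equations of [3] do hold for other microscopic models. One is the two-scale waiting time law in Theorem 1(b) with $\phi(z)=z$. Another counts visits, as proposed in [5]. Let each completed waiting period on $\mathcal C_\epsilon$ add $\epsilon/2d$ to the contact functional. Then (2.5) holds with

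$$q_\epsilon=\frac{2d}{\epsilon}\Big(\frac{e^{z\epsilon/2d}}{\widetilde u_\epsilon(s)}-1\Big)\to z,\qquad b_\epsilon=\epsilon\lambda_\epsilon e^{z\epsilon/2d}\to0,$$

and Lemma 1 gives (2.9) with $\phi(z)=z$. The analysis below covers all of these models.

## 3. FPT problem for reaction-subdiffusion

### 3.1 Derivation of the FPT density

Let $\widehat\ell$ be an independent threshold with density $\psi$, and write $\Psi(\ell)=\mathbb P[\widehat\ell>\ell]$. Adsorption occurs at $\mathcal T_\epsilon=\inf\{t:\chi_\epsilon(t)>\widehat\ell\}$. Suppose that the propagator converges with $\phi\not\equiv0$, and define the *effective threshold*

$$\rho=\inf\{r:\eta(r)>\widehat\ell\}\in(0,\infty).$$

Put $\lambda=\Phi(s)$. Since $\Psi$ is bounded and continuous, Theorem 1 gives

$$1-\mathbb Ee^{-s\mathcal T_\epsilon}=\mathbb E\,\Psi(\chi_\epsilon(\mathbf e_s))\to\mathbb P\big[\eta(L(\mathbf e_\lambda))\le\widehat\ell\,\big].$$

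A subordinator has no fixed jump times, so $\mathbb P[\eta(r)\le\widehat\ell\,]=\mathbb P[\rho\ge r]$. Moreover, $L(\tau)\le r$ exactly when $\tau\le\Theta_r$. The limit is therefore $1-\mathbb Ee^{-\lambda\Theta_\rho}$, which proves that

$$\mathcal T_\epsilon\to\mathcal T=S(\Theta_\rho)\quad\text{in distribution}.\tag{3.1}$$

Thus the boundary exponent and the threshold enter only through $\rho$. If $\phi(z)=z^\gamma$ with $0<\gamma\le1$, self-similarity gives

$$\rho\overset d=(\widehat\ell/\eta_1)^\gamma,\qquad\mathbb E\,\eta_1^{-\gamma p}=\frac{\Gamma(1+p)}{\Gamma(1+\gamma p)}\quad(p>-1),\tag{3.2}$$

where $\eta_1=\eta(1)$. The model of [3] has $\gamma=1$, and the standard CTRW has $\gamma=\alpha$.

Fix an angle $\beta$ with $\pi/2<\beta<\min(\pi,\pi/2\alpha)$. Let $\mathcal H$ consist of the rays $\arg\zeta=\pm\beta$, oriented upward, and put

$$\theta=K_\alpha t^\alpha .$$

The classical contour formula for stable laws states that $S(\tau)$ has density $t^{-1}k_0(\tau/\theta)$, where

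$$k_0(\xi)=\frac1{2\pi i}\int_{\mathcal H}e^{\zeta-\xi\zeta^\alpha}d\zeta\ \ge0 .$$

Since $\operatorname{Re}\zeta^\alpha\ge0$ on $\mathcal H$, Fubini's theorem shows that the density $J$ of $\mathcal T$ satisfies

$$tJ(t)=\frac1{2\pi i}\int_{\mathcal H}e^\zeta\,\mathbb E\big[e^{-\Theta_\rho\zeta^\alpha/\theta}\big]\,d\zeta.\tag{3.3}$$

All of the geometry is contained in the next lemma, proved in section 4.2. Let $y$ be the weak solution of

$$-\nabla^2y=1,\qquad\mathbf n\cdot\nabla y=-cw,\qquad\int y\,d\nu=0,$$

and let $\langle y\rangle$ be its average over $\Omega$.

**Lemma 2.** *There are constants $\lambda_0,g,C>0$ and functions $A$, $\omega$, $R(\cdot,r)$, analytic in $|\lambda|<\lambda_0$, such that for $\operatorname{Re}\lambda>0$ in this disc and all $r>0$,*

$$\mathbb Ee^{-\lambda\Theta_r}=A(\lambda)e^{-r\omega(\lambda)}+R(\lambda,r).\tag{3.4}$$

*Throughout the disc $|R(\lambda,r)|\le Ce^{-gr}$. Moreover, $R(0,r)=0$ and*

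$$A(\lambda)=1-y(x_0)\lambda+O(\lambda^2),\qquad\omega(\lambda)=c\lambda\big(1-\langle y\rangle\lambda+O(\lambda^2)\big).$$

In the interval, $R=0$, $A=\cosh(\sqrt\lambda(a-x_0))/\cosh(\sqrt\lambda a)$ and $\omega=\sqrt\lambda\tanh(\sqrt\lambda a)$, as found in [3]. For the standard CTRW, (3.2) then gives

$$\widetilde J(s)=A(\lambda)\int_0^\infty\psi(\ell)\,E_\alpha\big(-\ell^\alpha\omega(\lambda)\big)\,d\ell,\qquad\lambda=s^\alpha/K_\alpha,$$

where $E_\alpha$ is the Mittag-Leffler function.

### 3.2 Asymptotics of the FPT density for an arbitrary threshold

A Taylor expansion of $\mathbb Ee^{-\rho\omega(\lambda)}$ would require moments of $\rho$. We avoid this by holding the product $\xi=c\rho\lambda$ fixed while expanding in $\lambda$.

Write $\omega(\lambda)=c\lambda(1+\lambda m(\lambda))$. Define polynomials $Q_n$ and bounded functions $R_n$ by

$$A(\lambda)e^{-\xi\lambda m(\lambda)}=\sum_{n\ge0}Q_n(\xi)\lambda^n,\qquad R(\lambda,r)=\sum_{n\ge0}R_n(r)\lambda^n,$$

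so that $Q_0=1$ and $R_0=0$. Set

$$k_n(\xi)=\frac1{2\pi i}\int_{\mathcal H}e^{\zeta-\xi\zeta^\alpha}\zeta^{n\alpha}Q_n(\xi\zeta^\alpha)\,d\zeta .$$

These kernels are smooth on $[0,\infty)$, bounded together with each of their derivatives, and independent of the threshold. For example,

$$k_1(\xi)=y(x_0)k_0'(\xi)+\langle y\rangle\,\xi k_0''(\xi).$$

Hankel's formula gives $k_0(0)=0$ and $k_0'(0)=1/|\Gamma(-\alpha)|$.

**Theorem 3.** *For every $N\ge1$ there is a constant $C_N$, depending only on $N,\alpha,\Omega,\nu$ and $x_0$, such that for every law of $\rho$ on $(0,\infty)$ and every $t>0$,*

$$\left|\,tJ(t)-\sum_{n=0}^{N-1}\theta^{-n}\,\mathbb E\Big[k_n\Big(\frac{c\rho}\theta\Big)+\frac{R_n(\rho)}{\Gamma(-n\alpha)}\Big]\right|\le C_N\,\theta^{-N}.\tag{3.5}$$

*Here $1/\Gamma$ is zero at the nonpositive integers.*

*Proof.* We claim that on the rays $\arg\lambda=\pm\alpha\beta$, uniformly in $r>0$,

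$$\Big|\mathbb Ee^{-\lambda\Theta_r}-\sum_{n<N}\lambda^n\big[Q_n(cr\lambda)e^{-cr\lambda}+R_n(r)\big]\Big|\le C|\lambda|^N.\tag{3.6}$$

Choose $\lambda_1<\lambda_0$ so that $|\lambda m(\lambda)|\le\cos\alpha\beta$ for $|\lambda|\le\lambda_1$. For any complex $\xi$ and $|\lambda|\le\lambda_1/2$, Cauchy's estimate gives

$$\Big|A(\lambda)e^{-\xi\lambda m(\lambda)}-\sum_{n<N}Q_n(\xi)\lambda^n\Big|\le C|\lambda|^Ne^{|\xi|\cos\alpha\beta}.$$

Put $\xi=cr\lambda$ and multiply by $e^{-\xi}$, whose modulus on the rays is $e^{-|\xi|\cos\alpha\beta}$. The exponential factors cancel. Cauchy's estimate also bounds the Taylor remainder of $R$ by $C|\lambda|^N$. Together with (3.4), this proves (3.6) for $|\lambda|\le\lambda_1/2$.

For larger $|\lambda|$, note that $|\mathbb Ee^{-\lambda\Theta_r}|\le1$ and that each square bracket in (3.6) is bounded on the rays. Every term is then $O(|\lambda|^N)$, and the claim follows.

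Average (3.6) over $r=\rho$, put $\lambda=\zeta^\alpha/\theta$, and substitute into (3.3). Hankel's formula

$$\frac1{2\pi i}\int_{\mathcal H}e^\zeta\zeta^{n\alpha}d\zeta=\frac1{\Gamma(-n\alpha)}$$

produces the sum in (3.5). The error is at most $C\theta^{-N}\int_{\mathcal H}|e^\zeta||\zeta|^{N\alpha}|d\zeta|$, and this integral is finite. ∎

The theorem concerns the density itself and needs no moment, smoothness or monotonicity assumption on the threshold. If $\rho$ has all moments, Taylor expansion of the $k_n$ turns (3.5) into a series in $t^{-1-n\alpha}$, as in [3, 4].

The term $n=0$ is

$$j(t)=t^{-1}\,\mathbb E\,k_0(c\rho/\theta),$$

the density of $S(c\rho)$. It depends on the domain only through $c$.

**Corollary 1.** *For every fixed law of $\rho$, as $t\to\infty$,*

$$J(t)=j(t)+\frac{y(x_0)-\mathbb ER_1(\rho)+o(1)}{K_\alpha|\Gamma(-\alpha)|\,t^{1+\alpha}}.\tag{3.7}$$

*If $\mathbb E\rho<\infty$, then*

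$$J(t)\sim\frac{\mathbb E\Theta_\rho}{K_\alpha|\Gamma(-\alpha)|}\,t^{-1-\alpha}.\tag{3.8}$$

*If $\mathbb E\rho=\infty$, then $t^{1+\alpha}J(t)\to\infty$ and $J(t)\sim j(t)$.*

*Proof.* Take $N=2$ in (3.5). Bounded convergence gives $\mathbb Ek_1(c\rho/\theta)\to y(x_0)/|\Gamma(-\alpha)|$, which proves (3.7).

The ratio $k_0(\xi)/\xi$ is nonnegative and bounded, and tends to $1/|\Gamma(-\alpha)|$ at zero. Hence $\theta tj(t)\to c\,\mathbb E\rho/|\Gamma(-\alpha)|$. This follows from dominated convergence if the mean is finite, and from Fatou's lemma otherwise.

Finally, differentiating (3.4) at $\lambda=0+$ gives $\mathbb E\Theta_r=cr+y(x_0)-R_1(r)$. ∎

### 3.3 Asymptotics of the FPT density for a heavy-tailed threshold

Let $\phi(z)=z^\gamma$. By (3.2), $\mathbb E\rho=\mathbb E\widehat\ell^{\,\gamma}/\Gamma(1+\gamma)$. The decay law (3.8) therefore holds exactly when $\mathbb E\widehat\ell^{\,\gamma}<\infty$.

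**Corollary 2.** *Suppose that $\mathbb E\widehat\ell^{\,\gamma}=\infty$ and that $\Psi$ is regularly varying with index $-\mu$. If $0<\mu<\gamma$ and $p=\mu/\gamma$, then*

$$J(t)\sim\frac{\alpha p\,\Gamma(1-p)\Gamma(1+p)}{\Gamma(1-\alpha p)\Gamma(1+\mu)}\;\frac{\Psi\big((\theta/c)^{1/\gamma}\big)}t.\tag{3.9}$$

*If $\mu=\gamma$, then*

$$J(t)\sim\frac{c\,\mathbb E[\widehat\ell^{\,\gamma};\,\widehat\ell^{\,\gamma}\le\theta]}{\Gamma(1+\gamma)|\Gamma(-\alpha)|\,\theta t}.\tag{3.10}$$

*Proof.* By Corollary 1 it suffices to treat $j$.

Let $\mu<\gamma$. Breiman's lemma [17] states that multiplying a variable of tail index $p$ by an independent $Z\ge0$ with a finite moment of order greater than $p$ multiplies its tail asymptotically by $\mathbb EZ^p$. Hence (3.2) gives

$$\mathbb P[\rho>r]\sim\frac{\Gamma(1+p)}{\Gamma(1+\mu)}\Psi(r^{1/\gamma}).$$

The contour formula shows that $|k_0'(\xi)|\le C(1+\xi)^{-1-1/\alpha}$. Potter's bounds [16] and dominated convergence therefore yield

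$$tj(t)=\int_0^\infty k_0'(\xi)\,\mathbb P[\rho>\xi\theta/c]\,d\xi\sim\mathbb P[\rho>\theta/c]\int_0^\infty k_0'(\xi)\xi^{-p}d\xi.\tag{3.11}$$

The range in which $\xi\theta$ is bounded, where Potter's bounds do not apply, contributes $O(1/\theta)$. This is negligible because $p<1$.

Let $Z_\alpha$ be a stable variable with Laplace transform $e^{-s^\alpha}$. Integrating by parts and substituting $x=\xi^{-1/\alpha}$ shows that the last integral in (3.11) is

$$\alpha p\,\mathbb EZ_\alpha^{\alpha p}=\alpha p\,\frac{\Gamma(1-p)}{\Gamma(1-\alpha p)}.$$

This proves (3.9).

Now let $\mu=\gamma$ and $Y=\widehat\ell^{\,\gamma}$. Then $tj(t)=\mathbb E\,\bar k(cY/\theta)$, where $\bar k(\xi)=\mathbb Ek_0(\xi\eta_1^{-\gamma})$. The function $\bar k$ is bounded, and $\bar k(\xi)/\xi\to1/(\Gamma(1+\gamma)|\Gamma(-\alpha)|)$ as $\xi\to0$.

By Karamata's theorem, $I(\theta)=\mathbb E[Y;Y\le\theta]$ is slowly varying and $\theta\,\mathbb P[Y>\theta]=o(I(\theta))$. Split the expectation at $Y=\delta\theta$. Letting $\theta\to\infty$ and then $\delta\to0$ gives (3.10). ∎

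For $\gamma=1$, equation (3.9) extends the two examples of [3] to every regularly varying threshold and every domain. It reproduces the Lévy–Smirnov amplitude given there, and supplies a factor $1/|\Gamma(-\alpha\mu)|$ missing from the Mittag-Leffler example. It is the subdiffusive counterpart of the power law found in [1] for normal diffusion.

For the standard CTRW, $\gamma=\alpha$ and

$$S(c\rho)\overset d=(c/K_\alpha)^{1/\alpha}\,\widehat\ell\,Z_\alpha/\eta_1 .$$

The ratio of two independent $\alpha$-stable variables has Lamperti's density [8],

$$\frac{\sin\pi\alpha}{\pi}\,\frac{x^{\alpha-1}}{1+2x^\alpha\cos\pi\alpha+x^{2\alpha}}.$$

The leading term is therefore elementary for every threshold:

$$j(t)=\frac{\sin\pi\alpha}{\pi t}\int_0^\infty\frac{c\,\ell^\alpha\theta}{\theta^2+2c\,\ell^\alpha\theta\cos\pi\alpha+c^2\ell^{2\alpha}}\,\psi(\ell)\,d\ell.\tag{3.12}$$

The reflection formula for $\Gamma$ reduces (3.8)–(3.10) to

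$$J(t)\sim\begin{cases}\dfrac{\mathbb E\Theta_\rho}{K_\alpha|\Gamma(-\alpha)|}\,t^{-1-\alpha},&\mathbb E\widehat\ell^{\,\alpha}<\infty,\\[10pt]\dfrac{c\sin\pi\alpha}{\pi K_\alpha}\,\mathbb E[\widehat\ell^{\,\alpha};\widehat\ell^{\,\alpha}\le\theta]\;t^{-1-\alpha},&\mu=\alpha,\ \mathbb E\widehat\ell^{\,\alpha}=\infty,\\[10pt]\dfrac{\mu\sin\pi\mu}{\alpha\sin(\pi\mu/\alpha)}\,\dfrac{\Psi\big((K_\alpha/c)^{1/\alpha}t\big)}t,&0<\mu<\alpha.\end{cases}\tag{3.13}$$

The survival exponent is thus the smaller of $\alpha$ and $\mu$. For example, the Lévy–Smirnov threshold has $\mu=1/2$, and [3] predicts $J\propto t^{-1-\alpha/2}$. The standard CTRW instead gives:

- $t^{-1-\alpha}$ for $\alpha<1/2$;
- $t^{-3/2}\log t$ for $\alpha=1/2$;
- $t^{-3/2}$ for $\alpha>1/2$.

### 3.4 Decay on a fixed lattice

The exponent $\min(\alpha,\mu)$ does not depend on taking the continuum limit first. Fix a connected lattice $\Omega_\epsilon$, a nonempty contact set, a starting site outside that set, and $h=h_\epsilon$. Suppose that the waiting times satisfy $\mathbb P[W>t]\sim Ct^{-\alpha}$ and that $\Psi(\ell)\asymp\ell^{-\mu}$ with $0<\mu\ne\alpha$. Here $\asymp$ means that the ratio is bounded above and below for large arguments. We claim that

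$$\mathbb P[\mathcal T_\epsilon>t]\asymp t^{-\min(\alpha,\mu)}.\tag{3.14}$$

The lower bound holds because $\mathcal T_\epsilon$ is at least $\widehat\ell/h$ and at least the first waiting time.

For the upper bound, condition on $\widehat\ell=\ell$. Let $N_1$ and $N_2$ be the numbers of waiting periods begun on and off $\mathcal C_\epsilon$ before adsorption. Chernoff's bound gives

$$\mathbb EN_1\le\sum_{n\ge0}e\,\widetilde u_\epsilon(h/\ell)^n\le C(1+\ell^\alpha).$$

The variable $N_1$ is determined by the successive waiting times on $\mathcal C_\epsilon$, and is independent of the sequence of sites. Mean hitting times on a finite connected lattice are bounded, so $\mathbb EN_2\le C\,\mathbb EN_1$.

The time $\mathcal T_\epsilon-\ell/h$ is a sum of $N_2$ waiting times that are independent of $N_2$. Markov's inequality, applied after truncating each at $t$, gives

$$\mathbb P[\mathcal T_\epsilon-\ell/h>t]\le\mathbb EN_2\;\mathbb E\min(W/t,1)\le C(1+\ell^\alpha)t^{-\alpha}.$$

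Averaging over the threshold,

$$\mathbb P[\mathcal T_\epsilon>2t]\le\Psi(ht)+Ct^{-\alpha}\big(1+\mathbb E\min(\widehat\ell,t)^\alpha\big),$$

which proves (3.14).

## 4. Higher spatial dimensions

We now prove the two lemmas for all $d\ge1$. Convergence of lattice walks to Robin problems, using suitably weighted boundary sites, was established by Fan [18] and by Dello Schiavo, Portinale and Sau [19]. We give a direct proof of the version needed here. The function $\omega$ in Lemma 2 is the principal Dirichlet-to-Neumann eigenvalue, whose role in encounter statistics was identified in [1].

### 4.1 Proof of Lemma 1

Multiply (2.5) by $\epsilon^d\varphi$ and sum by parts:

$$\mathcal E_\epsilon(V_\epsilon,\varphi)+\lambda_\epsilon\epsilon^d\sum_{x\notin\mathcal C_\epsilon}(V_\epsilon-f)\varphi+\int(q_\epsilon V_\epsilon-b_\epsilon f)\varphi\,d\nu_\epsilon=0,\tag{4.1}$$

where

$$\mathcal E_\epsilon(V,\varphi)=\epsilon^{d-2}\sum_{\text{bonds }\{x,x'\}}[V(x)-V(x')][\varphi(x)-\varphi(x')].$$

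Taking $\varphi=V_\epsilon$ gives $\mathcal E_\epsilon(V_\epsilon,V_\epsilon)\le C$.

On compact subsets of $\Omega$, both $V_\epsilon$ and $\Delta_\epsilon V_\epsilon$ are bounded. The interior gradient estimate for the discrete Poisson equation [20] then bounds the difference quotients on smaller compact sets. Along a subsequence, $V_\epsilon$ converges locally uniformly to a bounded continuous function $v$.

Regard the difference quotients as step functions, set to zero on missing bonds. They are bounded in $L^2(\mathbb R^d)$. Their weak limit is $\nabla v$ in $\Omega$ and zero outside, so $v\in H^1(\Omega)$. For $\varphi\in C^\infty(\mathbb R^d)$, the first two terms in (4.1) thus converge to $\int_\Omega[\nabla v\cdot\nabla\varphi+\lambda(v-f)\varphi]\,dx$.

It remains to show that

$$\int V_\epsilon\varphi\,d\nu_\epsilon\to\int v\varphi\,d\nu.\tag{4.2}$$

By a partition of unity, we may assume that $\varphi$ is supported in a small ball $U$ centered on $\partial\Omega$. Since the boundary is $C^1$, we can arrange that near $U$ the domain lies above a Lipschitz graph in some signed coordinate direction $e$. Each lattice line parallel to $e$ contains a bounded number of contact sites in $U$.

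For small $\delta>0$, put $\delta_\epsilon=\epsilon\lfloor\delta/\epsilon\rfloor$. The Cauchy–Schwarz inequality along these lines gives

$$\int_U|V_\epsilon(x+\delta_\epsilon e)-V_\epsilon(x)|^2\,d\nu_\epsilon\le C\delta\,\mathcal E_\epsilon(V_\epsilon,V_\epsilon)\le C\delta .$$

Similarly, the trace of $v$ satisfies $\int_U|v(x+\delta e)-v(x)|^2d\nu\le C\delta$.

For fixed $\delta$, the shifted points lie in a compact subset of $\Omega$. Local uniform convergence and (2.3) imply

$$\int V_\epsilon(x+\delta_\epsilon e)\varphi(x)\,d\nu_\epsilon\to\int v(x+\delta e)\varphi(x)\,d\nu .$$

Letting $\delta\to0$ proves (4.2).

Smooth functions are dense in $H^1(\Omega)$, so $v$ solves (2.2) with $b=0$ and with $\lambda f$ in place of $f$. Uniqueness gives convergence of the whole sequence, and (2.1) identifies the limit. ∎

### 4.2 Proof of Lemma 2

Let $H_0$ consist of the complex functions $v\in H^1(\Omega)$ with $\int v\,d\nu=0$. The Poincaré and trace inequalities provide $g,C_1>0$ such that, on $H_0$,

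$$\int_\Omega|v|^2\le C_1\int_\Omega|\nabla v|^2,\qquad2g\int|v|^2d\nu\le\int_\Omega|\nabla v|^2 .$$

Let $\Sigma$ be the closed sector $|\arg(q+g)|\le3\pi/4$, which contains the disc $|q|\le g$. Define

$$\mathcal B(v,\varphi)=\int_\Omega(\nabla v\cdot\nabla\bar\varphi+\lambda v\bar\varphi)+q\int v\bar\varphi\,d\nu .$$

If $x\ge0$ and $|\arg\zeta|\le3\pi/4$, then $|x+\zeta|\ge x/\sqrt2$. Apply this with $x=\int|\nabla v|^2-g\int|v|^2d\nu$ and $\zeta=(q+g)\int|v|^2d\nu$. For $q\in\Sigma$ and $|\lambda|\le1/(6C_1)$, we obtain

$$|\mathcal B(v,v)|\ge\tfrac16\int_\Omega|\nabla v|^2\quad\text{on }H_0 .$$

By the Lax–Milgram theorem, there is a unique $y_{\lambda,q}\in H_0$ with $\mathcal B(y_{\lambda,q},\varphi)=\int_\Omega\bar\varphi$ for all $\varphi\in H_0$. It is analytic in $(\lambda,q)$ and uniformly bounded in $H^1$, and $y_{0,0}=y$. Since $\nabla^2y_{\lambda,q}=\lambda y_{\lambda,q}-1$ in $\Omega$, interior estimates show that $y_{\lambda,q}(x_0)$ is also analytic and uniformly bounded.

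Testing separately against $H_0$ and against constants shows that

$$v_{\lambda,q}=\frac{1-\lambda y_{\lambda,q}}{F(\lambda,q)},\qquad F(\lambda,q)=q+c\lambda-\frac{\lambda^2}{|\nu|}\int_\Omega y_{\lambda,q}\,dx,\tag{4.3}$$

solves (2.2) with $f=0$ and $b=1$ whenever $F\ne0$. For small positive $\lambda$ and $q>g$, changing variables to $r=L(\tau)$ in (2.1) gives

$$v_{\lambda,q}(x_0)=\int_0^\infty e^{-qr}\,\mathbb Ee^{-\lambda\Theta_r}\,dr.\tag{4.4}$$

Choose $\lambda_0$ so small that $|F-q|\le g/4$ for $|\lambda|<\lambda_0$ and $q\in\Sigma$. By Rouché's theorem, $F$ has exactly one zero $q=-\omega(\lambda)$ in $|q|<g/2$. This zero is simple and depends analytically on $\lambda$. In the rest of $\Sigma$ we have $|F|\ge|q|/2$, and hence

$$|v_{\lambda,q}(x_0)|\le C/|q|.\tag{4.5}$$

Let $A(\lambda)$ be the residue of $v_{\lambda,q}(x_0)$ at $q=-\omega(\lambda)$. The stated expansions of $A$ and $\omega$ follow directly from (4.3).

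Let $\mathcal K_x$ be the contour formed by the rays leaving the real point $x$ at angles $\pm3\pi/4$. The bound (4.5) permits inversion of (4.4) along $\mathcal K_x$ for any $x\ge g$. The inversion holds for every $r>0$, since $\mathbb Ee^{-\lambda\Theta_r}$ is right-continuous in $r$. Moving the contour to $\mathcal K_{-g}=\partial\Sigma$ picks up the residue and gives (3.4), with

$$R(\lambda,r)=\frac1{2\pi i}\int_{\mathcal K_{-g}}e^{qr}v_{\lambda,q}(x_0)\,dq .$$

This integral is analytic throughout $|\lambda|<\lambda_0$, so (3.4) extends to $\operatorname{Re}\lambda>0$ by analytic continuation.

For $r\ge1$, the bound (4.5) gives $|R|\le Ce^{-gr}$ directly. For $r<1$, write $R$ as the integral along $\mathcal K_{g/r}$ minus the residue term. The integral is bounded by (4.5) after the substitution $q\mapsto q/r$, and the residue term is bounded as well.

Finally, $v_{0,q}=1/q$, so $R(0,r)=0$. ∎

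### 4.3 The weight of a lattice boundary

A natural choice for $\mathcal C_\epsilon$ is the set of sites with a missing neighbor. Suppose that, for $\sigma$-almost every boundary point, a single coordinate attains $\max_j|n_j|$. Then (2.3) holds with

$$w=\max_j|n_j| .$$

To see this, note that near such a point the boundary is a graph whose partial derivatives have modulus less than one. The sites with a missing neighbor are then exactly the lowest sites in each column. Hence $\nu_\epsilon$ converges locally to the projected area, $\max_j|n_j|\,d\sigma$. The exceptional points form a compact null set. They contribute nothing, because $\nu_\epsilon$ gives mass $O(r^{d-1})$ to any ball of radius $r\ge\epsilon$.

For a disc of radius $a$, this gives $|\nu|=4\sqrt2\,a$ instead of $2\pi a$. The constant $c$ in (3.13) is then larger than its isotropic value by the factor $\pi/(2\sqrt2)$. Lattice effects of this kind are the reason for the weights used in [18].

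## 5. Conclusion

In the continuum limit, a CTRW has one clock in the bulk and an independent clock at the boundary. Their Laplace exponents are obtained from the same waiting time law at two different scales, through (2.4). For a fixed heavy-tailed law both clocks are $\alpha$-stable, and the propagator satisfies (2.10). The equations proposed in [3] describe visit counting or specially tuned two-scale waiting times, and cannot be obtained by dividing the residence time by the lattice spacing.

For every boundary clock and every threshold, (3.5) gives the long-time FPT density to all orders. The distinction between the models is visible in the leading exponent. A threshold of tail index $\mu<1$ gives survival exponent $\alpha\mu$ when the surface counts visits, and $\min(\alpha,\mu)$ when it measures time.

We have proved convergence of Laplace-transformed propagators and of FPT distributions, but not convergence in path space. We have also assumed a bounded domain and the same waiting time law at every site. Exterior domains and quenched traps require further work.
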